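\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\cv}{\widehat{CV_r}}
\newcommand{\Av}{\mathcal{A}_\varphi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{An injective metric and a canonical axis for the Handel-Mosher axis bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
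We show that every fully irreducible outer automorphism of a free group has a single canonical invariant fold line in outer space, and that this line is a greedy folding path. This answers a question of Pfaff and Tsang. The line comes from the global geometry of the axis bundle. Once its points are equipped with their maps to the attracting tree, and that tree is added, the bundle is a lattice and a proper injective metric space. It carries a canonical $1$-Lipschitz geodesic semiflow, all of whose trajectories enter the line in finite time. We also give a canonical decomposition into polytopes, show by example that the branched cubes of Pfaff and Tsang need not cover the bundle, and prove the uniqueness of arteries that they conjectured for random outer automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $F_r$ with $r\geq 2$. The group $\out$ acts on the \textbf{outer space} $CV_r$ of \cite{CV86}, whose points are the homothety classes of free, minimal, simplicial metric $F_r$-trees. An element $\varphi\in\out$ is \textbf{fully irreducible} if it has no periodic conjugacy class of nontrivial proper free factors. Such a $\varphi$ has a stretch factor $\lambda>1$, attracting and repelling trees $T_\pm\in\partial CV_r$ \cite{LL03}, and an attracting lamination $\Lambda$ \cite{BFH97}.

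The \textbf{axis bundle} $\Av\subset CV_r$ consists of the trees that admit a \textbf{$\Lambda$-isometry}, that is, an equivariant map to $T_+$ that is isometric on each leaf of $\Lambda$. Handel and Mosher \cite{HM11} introduced it for nongeometric $\varphi$. They proved that it is the union of the fold lines from $T_-$ to $T_+$ and that it is proper homotopy equivalent to $\RR$. They worked with the whole bundle because no single one of these lines appeared to be distinguished. Bridson and Vogtmann \cite[Question 3]{BV06} ask for a description of its geometry.

Mosher and Pfaff \cite{MP16} characterized the ageometric $\varphi$ for which $\Av$ is one line. For general nongeometric $\varphi$, the main theorem of Pfaff and Tsang \cite[Theorem 1.1]{PT25} states that $\Av$ decomposes into branched cubes, and that a canonical successor rule drives each vertex into one of finitely many periodic lines, called \textbf{arteries}. They give an example with three arteries, and ask whether one can obtain a single canonical fold line \cite[Question 1.6]{PT25}. We show that one can.

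Let $\X_\varphi$ be the space of pairs $(T,f)$, where $f\colon T\to T_+$ is a $\Lambda$-isometry, and put $\Xb_\varphi=\X_\varphi\cup\{T_+\}$. Forgetting $f$ gives a proper surjection $\X_\varphi\to\Av$, which is a homeomorphism whenever $\Lambda$ is nonorientable. Write $S\leq T$ if $S$ folds to $T$. A \textbf{greedy line} is a bi-infinite fold line along which all illegal turns are folded at unit speed. We parametrize it by the time left until it reaches $T_+$.

\begin{thm}\label{thm:main}
Let $\varphi\in\out$ be fully irreducible, possibly geometric. Then $\X_\varphi$ is canonically a locally finite complex of convex polytopes, finite modulo $\varphi$. The space $\Xb_\varphi$ is a lattice under $\leq$, and it has a canonical proper injective metric $d$, which $\varphi$ multiplies by $1/\lambda$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item There is a unique greedy line $M$, called the \textbf{aorta}, with $M(t)\leq L(t)$ for all greedy lines $L$ and all $t$. It satisfies $M(t)\varphi=M(t/\lambda)$, and it projects to a $\varphi$-invariant fold line in $CV_r$.
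\item There is a canonical semiflow on $\X_\varphi$ by $1$-Lipschitz maps, whose trajectories are unit speed geodesic rays. The trajectory of each point $T$ enters the aorta by time $d(T,T_+)$, and then follows it toward $T_-$.
\item Flowing along these trajectories gives a $\varphi$-equivariant strong deformation retraction of $\X_\varphi$ onto the aorta.
\end{enumerate}
\end{thm}

Here \textbf{canonical} means determined by the pair $(T_+,\Lambda)$, naturally under $\out$. Thus all positive powers of $\varphi$ have the same aorta, and their centralizers preserve it. A metric space is \textbf{injective} if every family of closed balls $B(p_i,s_i)$ with $d(p_i,p_j)\leq s_i+s_j$ has a common point. Such a space is geodesic, and it is a $1$-Lipschitz retract of each metric space that contains it \cite{AP56}.

We outline the construction. Let $G_sT$ be the result of folding $T$ greedily for time $s$. The distance $d(S,T)$ is the least $s$ with $S\leq G_sT$ and $T\leq G_sS$. The main step, Theorem \ref{thm:helly}, shows that if $d(T_i,T_j)\leq s_i+s_j$, then the meet of the $G_{s_i}T_i$ lies in all the balls $B(T_i,s_i)$. From this we deduce that the pointwise meet of all greedy lines is again a greedy line. This is the aorta.

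Pfaff and Tsang conjectured that a random outer automorphism has only one artery \cite[Conjecture 1.2]{PT25}. We obtain this uniqueness from a stronger property of the bundle.

\begin{thm}\label{thm:random}
Let $r\geq3$, and let $\mu$ be a probability measure on $\out$ that is nonelementary and has bounded support for the action on the free factor graph. Suppose that the semigroup generated by its support contains the inverse of a principal outer automorphism. Let $(w_n)$ be the associated random walk. With probability tending to $1$, the element $w_n$ is fully irreducible, its axis bundle has a cut point separating the two ends, the aorta is its only greedy line, and it has at most one artery.
\end{thm}

The hypotheses are those of \cite{KMPT22}. They hold if the support of $\mu$ is finite and generates $\out$ as a semigroup.

\subsection{Relation to the cubist decomposition}

Our proofs use no results of \cite{PT25}. There is a reason for this: Example \ref{ex:main} gives a nongeometric fully irreducible element of $\mathrm{Out}(F_3)$ with a train track that lies in no branched cube. So the covering statement of \cite[\S3.5]{PT25}, on which the cubist decomposition rests, fails in general. The polytopes of Theorem \ref{thm:main} serve as a replacement. Their vertices are the fully preprincipal weak train tracks, as in \cite{PT25}, and the idea of using these as vertices is due to Pfaff and Tsang. In \S\ref{sec:random} we define arteries in a way that does not need the cubes to cover. Whenever the construction of \cite{PT25} applies, an artery exists, so Theorem \ref{thm:random} gives exactly one.

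Two features of Theorem \ref{thm:main} should be kept in mind. Our trajectories may fold as well as split. Also, when $\Lambda$ is orientable, the metric and the semiflow are defined on $\X_\varphi$, and we do not claim that they descend to $\Av$. The aorta always does.

\subsection{Motivation from surfaces and earlier techniques}

For a pseudo-Anosov map, the train tracks carrying the attracting lamination form a CAT(0) cube complex, by Hamenst\"adt \cite{Ham09} (see \cite[\S1.2]{PT25}), and Agol \cite{Ago11} found a canonical periodic splitting sequence. Theorem \ref{thm:main} gives counterparts of both facts, with injectivity as the notion of nonpositive curvature.

The deformation $G_s$ goes back to Skora, see \cite{GL07} and \cite[\S2]{BF14}, and Handel and Mosher applied Skora's method to the axis bundle. Our metric is an equivariant, tree-valued version of the interleaving distance between Reeb graphs \cite{dSMP16}; see also \cite{BBF21}. Lemma \ref{lem:core} is modeled on the light quadrants in Guirardel's core \cite{Gui05}. Haettel \cite{Hae24} builds injective metrics from lattices on which $\RR$ acts by automorphisms. Our maps $G_s$ are not invertible, so a different argument is needed.

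\subsection{Generalization to cut decomposition axis bundles}

For nongeometric $\varphi$, each cut decomposition $\mG$ of the ideal Whitehead graph determines a subspace $\mG\X_\varphi\subset\X_\varphi$, see \S\ref{ss:cut}. The stable axis bundle is an example. The next result addresses \cite[Question 1.8]{PT25}, on how these subspaces sit in the full bundle.

\begin{thm}\label{thm:cut}
The subspace $\mG\X_\varphi\cup\{T_+\}$ is injective in the metric $d$, hence is a $1$-Lipschitz retract of $\Xb_\varphi$. If $\mG\X_\varphi$ is nonempty, then it has its own aorta and semiflow. These satisfy Theorem \ref{thm:main}(i)--(iii) within $\mG\X_\varphi$, for each positive power of $\varphi$ that preserves $\mG$.
\end{thm}

\section{Preliminary definitions and notation}

Throughout, $\varphi$ is fully irreducible and the scale of $T_+$ is fixed. We write $\cv$ for unprojectivized outer space, $\vol$ for the volume of the quotient graph, and $|x-y|$ for distance in $T_+$. Balls are closed, and vertices have valence at least $3$.

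\subsection{The attracting tree and lamination}

A \textbf{direction} at a point of a tree is a component of its complement, and a \textbf{turn} is a pair of distinct directions at one point. The \textbf{Whitehead graph} at a point of $T\in\cv$ has the directions as its vertices, and the turns taken by leaves of $\Lambda$ as its edges. We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:tt} The universal cover $\widetilde\Gamma$ of a train track representative of $\varphi$ \cite{BH92} has a $\Lambda$-isometry onto $T_+$, namely the limit of the iterates. Its Whitehead graphs are connected \cite{BFH97,Kap14}.
\item\label{F:lam} In each $T\in\cv$, any given leaf segment has a translate in every sufficiently long leaf segment. No leaf is carried by a finitely generated subgroup of infinite index \cite[\S\S1--2]{BFH97}. Hence each leaf crosses each orbit of edges infinitely often, and no leaf has a periodic ray.
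\item\label{F:tree} The tree $T_+$ is minimal, with dense orbits and trivial arc stabilizers \cite{GJLL98}. Each proper free factor acts freely and discretely on it \cite{Rey12,BR15}.
\item\label{F:bbt} If $C\in\cv$ and $k\colon C\to T_+$ is equivariant and $1$-Lipschitz, then $k([p,q])$ lies in the $\vol(C)$-neighborhood of $[k(p),k(q)]$ \cite[Lemma 3.1]{BFH97}.
\item\label{F:levitt} Let $T$ be a minimal $F_r$-tree with trivial arc stabilizers. Then $T$ is a finite graph of actions, with edges of positive length, in which each vertex group acts with dense orbits on a subtree, possibly a point \cite{Lev94,GL95}. If $T$ itself has dense orbits, then there are bases $a_1,\dots,a_r$ and points $p\in T$ with $\sum_i d_T(p,a_ip)$ arbitrarily small \cite[\S2]{LL03}.
\end{enumerate}

\subsection{Tracks and folds}

Let $\X=\X_\varphi$ be the set of pairs $(T,f_T)$, with $T\in\cv$ and $f_T$ a $\Lambda$-isometry, up to equivariant isometry over $T_+$. Let $\Xb=\X\cup\{(T_+,\mathrm{id})\}$. We call the elements of $\Xb$ \textbf{tracks}, and those of $\X$ \textbf{simplicial tracks}. A turn is \textbf{illegal} if $f_T$ identifies its two directions. The resulting classes of directions are the \textbf{gates}. Turns taken by leaves are legal, so each point has at least two gates.

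Equivariant maps from a cocompact tree are at bounded distance from each other. Hence the image $\ell_+\subset T_+$ of a leaf $\ell$ is the same line for all tracks. Put
\[
\mL=\{(\ell,x)\mid \ell\in\Lambda,\ x\in\ell_+\},
\]
and write $x(a)$ for the second coordinate of $a\in\mL$. Each track $T$ has a surjection $\pi_T\colon\mL\to T$, sending $(\ell,x)$ to the point of $\ell$ over $x$. Write $a\sim_T b$ if $\pi_Ta=\pi_Tb$, and let $\rho_T$ be the pullback to $\mL$ of the metric of $T$.

Define $S\leq T$ if ${\sim_S}\subset{\sim_T}$. There is then an induced \textbf{fold map} $S\to T$. Each segment in a track is a finite union of leaf segments; for $T_+$ this follows from \ref{F:tt}. So fold maps are $1$-Lipschitz, and $\leq$ is a partial order with greatest element $T_+$. If $S<T$, then the fold map is not locally injective, so it folds some turn.

\begin{constr}[Small fold]\label{constr:fold}
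Let $\{d^-,d^+\}$ be an illegal turn at a vertex $v$ of $S\in\X$. Choose leaves $\ell^\pm$ through $v$ that enter $d^\pm$. Let $c^\pm_\eta\in\mL$ be the point of $\ell^\pm$ at distance $\eta$ from $v$ in the direction $d^\pm$. For small $\eps>0$, folding the turn equivariantly for length $\eps$ gives a simplicial track $S'>S$, with a new vertex that has two gates. The relation $\sim_{S'}$ is generated by $\sim_S$ and the translates of the pairs $(c^-_\eta,c^+_\eta)$ with $\eta\leq\eps$.
\end{constr}

The next observation is a weak form of \cite[Theorem 5.8]{HM11}.

\begin{lem}\label{lem:orient}
Suppose that two distinct simplicial tracks have the same image in $CV_r$. Then their trees are equal in $\cv$, and the edges can be invariantly oriented so that every leaf is a directed line. In particular, $\Lambda$ is orientable and no Whitehead graph of this tree contains a triangle.
\end{lem}

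\begin{proof}
The two maps $f,f'$ are at bounded distance. So the scales agree, and on each leaf the maps differ by a translation of $\ell_+$. The function $|f(p)-f'(p)|$ is then constant along leaves, hence constant, and it is nonzero. At an interior point $p$ of an edge, orient the edge by the direction that $f$ sends toward $f'(p)$.
\end{proof}

\subsection{Symmetries}\label{ss:sym}

Suppose $\psi\in\out$ preserves $\Lambda$ and the homothety class of $T_+$. A representative $\Psi$ determines a homothety $H$ of $T_+$, of some ratio $\lambda_\psi$, with $H(gx)=\Psi(g)H(x)$. For a track $T$, let $T\psi$ be the tree $\lambda_\psi^{-1}T$, with the action precomposed by $\Psi$ and with the $\Lambda$-isometry $H^{-1}f_T$. This defines an order-preserving right action on $\Xb$ that covers the usual action. We have $\lambda_\varphi=\lambda$.

\section{A metric on the axis bundle}

In this section we define $d$, prove that it is proper, and prove that $\Xb$ is a lattice.

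\subsection{Description of the metric}

For $a,b\in\mL$, let $Z_T(a,b)=f_T([\pi_Ta,\pi_Tb])$. This is a compact subtree of $T_+$ containing $[x(a),x(b)]$.

\begin{df}
Let $\delta(T,S)$ be the least $s$ such that, for all $a,b\in\mL$, the set $Z_T(a,b)$ lies in the closed $s$-neighborhood of $Z_S(a,b)$. Put
\[
d(S,T)=\max\{\delta(S,T),\delta(T,S)\},\qquad \beta(T)=\delta(T,T_+)=d(T,T_+).
\]
For $s\geq0$, let $R(T,s)$ be the set of pairs $(a,b)$ with $x(a)=x(b)$ and $Z_T(a,b)\subset B(x(a),s)$.
\end{df}

The function $\delta$ satisfies the triangle inequality, and $\delta(T,S)\leq\beta(T)$. By \ref{F:bbt}, $\beta(T)\leq\vol(T)$ for simplicial $T$. Each $R(T,s)$ is an $F_r$-invariant equivalence relation, and $R(T,0)$ equals $\sim_T$. The symmetry $\psi$ multiplies $\delta$ by $\lambda_\psi^{-1}$.

An \textbf{$S$-chain} from $a$ to $b$ is a sequence $a=a_0,\dots,a_m=b$ in $\pi_S^{-1}([\pi_Sa,\pi_Sb])$ in which consecutive terms lie on the same leaf or are $\sim_S$-equivalent. Such a chain always exists, and for every track $T$ we have
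\begin{equation}\label{eq:chain}
[\pi_Ta,\pi_Tb]\subset\bigcup_k\,[\pi_Ta_{k-1},\pi_Ta_k].
\end{equation}

\begin{lem}\label{lem:delta}
We have $\delta(T,S)\leq s$ if and only if ${\sim_S}\subset R(T,s)$. In particular, $\delta(T,S)=0$ if and only if $S\leq T$. Thus $d$ is a metric, the order is closed, and $\beta$ is nonincreasing in the order.
\end{lem}

\begin{proof}
If $a\sim_Sb$, then $Z_S(a,b)=\{x(a)\}$, which gives one implication. For the other, apply \eqref{eq:chain}. A step along a leaf has image in $Z_S(a,b)$. Any other step has image within $s$ of $x(a_k)\in Z_S(a,b)$.
\end{proof}

\subsection{Lower bounds}

Call $S\in\X$ \textbf{fully split} if each vertex either has exactly two gates, or has no illegal turn and has a connected Whitehead graph without cut vertices. The next two lemmas are variants of \cite[Proposition 5.4]{HM11}.

\begin{lem}\label{lem:open}
Let $S$ be fully split, and suppose that a fold map $S\to S'$ folds every illegal turn of $S$. Then there is an $\eps>0$ such that $\delta(T,S')<\eps$ implies $S\leq T$.
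\end{lem}

\begin{proof}
Take $\eps$ smaller than half of each edge length of $S$, and so small that each illegal turn is folded in $S'$ for length at least $\eps$. Let $\delta(T,S')<\eps$.

Suppose first that leaves $\ell,\ell'$ share, in $S'$, a segment of radius $\eps$ centered over $x\in T_+$. Let $[p^-,p^+]\subset\ell$ and $[q^-,q^+]\subset\ell'$ be the corresponding segments of $T$. Then
\[
[p^-,p^+]\subset[p^-,q^-]\cup[q^-,q^+]\cup[q^+,p^+].
\]
By Lemma \ref{lem:delta}, the images of $[p^\pm,q^\pm]$ miss $x$. So $\pi_T(\ell,x)\in[q^-,q^+]$, which means $(\ell,x)\sim_T(\ell',x)$.

It follows that $\pi_T$ is constant on $\pi_S^{-1}(v)$ if $v$ is the midpoint of an edge or a vertex with two gates. Let $v$ be any other vertex, and put $x=f_S(v)$. Realize an embedded cycle of its Whitehead graph by leaves $\ell_j$, $j\in\ZZ/k$, where $\ell_j$ and $\ell_{j+1}$ share the edge $e_j$ at $v$. Put $p_j=\pi_T(\ell_j,x)$. The leaves $\ell_j$ and $\ell_{j+1}$ meet in $T$ over the midpoint of $e_j$, so $f_T([p_j,p_{j+1}])\subset f_S(e_j)$. The segment $[p_j,p_{j+1}]$ is covered by the other segments $[p_m,p_{m+1}]$, and the arcs $f_S(e_m)$ meet only at $x$. Hence $f_T([p_j,p_{j+1}])=\{x\}$, and $p_j=p_{j+1}$. Any two distinct edges of the Whitehead graph lie on a common embedded cycle, and the leaves realizing them were arbitrary. So $\pi_T$ is constant on $\pi_S^{-1}(v)$.

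Finally, two leaves that share an edge of $S$ meet in $T$ over both of its endpoints, hence over the whole edge.
\end{proof}

\begin{lem}\label{lem:lower}
For each $t$, the tracks with $\beta\leq t$ have a common lower bound in $\X$.
\end{lem}

\begin{proof}
We first build a fully split track. In $\widetilde\Gamma$, fold every gate for a short length. The new vertices have two gates. The old vertices now have no illegal turns, and their Whitehead graphs are still connected. Suppose the graph at such a vertex $v$ is a union of two nontrivial connected subgraphs $W_1,W_2$ meeting in a single direction. Equivariantly replace a short segment $[v,v']$ in that direction by two copies $[v_1,v']$ and $[v_2,v']$, and attach the other directions of $W_i$ at $v_i$. Every leaf lifts, so the result is a track. The vertex $v'$ has two gates, while $v_i$ has Whitehead graph $W_i$ and smaller valence than $v$. After finitely many such moves we reach a fully split track $S$.

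Lemma \ref{lem:open}, with $S'=T_+$, gives $S\leq T$ whenever $\beta(T)<\eps$. So $S\varphi^{-n}\leq T$ whenever $\beta(T)<\lambda^n\eps$.
\end{proof}

\subsection{Compactness}

\begin{lem}\label{lem:dichotomy}
Let $S\in\X$. Suppose $f_S$ factors as $S\to T\xrightarrow{f}T_+$, where $T$ is an $\RR$-tree with an isometric $F_r$-action, and both maps are equivariant, $1$-Lipschitz and onto. Then $(T,f)$ is a track. Moreover, for every $p\in T$ and every basis $a_1,\dots,a_r$,
\begin{equation}\label{eq:basis}
\beta(T)\leq\sum_i d_T(p,a_ip).
\end{equation}
\end{lem}

\begin{proof}
Both maps are isometric on leaves, and each arc of $T$ is a finite union of leaf segments. So $T$ has trivial arc stabilizers, by \ref{F:tree}. It is a union of lines, and it lies in a bounded neighborhood of its minimal subtree, so it is minimal.

Let $C$ be the Cayley tree of the basis, with edge lengths $d_T(p,a_ip)$. These are positive by \ref{F:tree}. The natural map $C\to T$ is $1$-Lipschitz and onto. Apply \ref{F:bbt} to its composition with $f$. We find that if $f(q)=f(q')$, then $f([q,q'])\subset B(f(q),\vol(C))$. This gives \eqref{eq:basis} once we know that $T$ is a track.

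If $T$ has dense orbits, then $\vol(C)$ can be made arbitrarily small, by \ref{F:levitt}. So $f$ is injective, hence an isometry. Otherwise, the graph of actions in \ref{F:levitt} gives a nontrivial free splitting, whose vertex groups are proper free factors. A nontrivial vertex group has infinitely many elements moving a given point of its subtree by at most $1$. The same would then hold in $T_+$, contradicting \ref{F:tree}. So the vertex groups are trivial and $T\in\cv$.
\end{proof}

\begin{prop}\label{prop:proper}
The space $(\Xb,d)$ is proper. A bounded sequence $T_n$ converges to $T$ if and only if $\rho_{T_n}\to\rho_T$ pointwise. The map $\X\to\Av$ is continuous and proper.
\end{prop}

\begin{proof}
For the first two claims, it is enough to show that a bounded sequence $T_n$ has a subsequence converging to one track in both senses. Choose a lower bound $S\in\X$ by Lemma \ref{lem:lower}, and pull the metrics back to pseudometrics $\rho_n\leq d_S$ on $S$. After passing to a subsequence, these converge uniformly on compact sets to a pseudometric $\rho$. Its metric quotient $T$ is connected and $0$-hyperbolic, so it is an $\RR$-tree. By Lemma \ref{lem:dichotomy}, $T$ is a track. We show that $d(T_n,T)\to0$.

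If $T=T_+$, then $\beta(T_n)\to0$ by \eqref{eq:basis} and \ref{F:levitt}. Suppose instead that $T$ is simplicial. The translation length functions converge, so $T_n\to T$ in $\cv$. By continuity of the Lipschitz distance \cite{FM11}, for large $n$ we have $\|g\|_T\leq2\|g\|_{T_n}$ for all $g\in F_r$.

Take a compact $K\subset S$ whose translates cover $S$. Suppose that points $p\in K$ and $q\in gK$ are identified in $T$ or in $T_n$. In that tree, $g$ moves the image of a base point of $K$ by at most $2\operatorname{diam}K$. In a fixed basis, choose a letter $a$ so that the word $ga$ is reduced and cyclically reduced. Then $\|ga\|_T$ is bounded independently of $n$, and so is the word length of $g$. Thus $g$ lies in a fixed finite set. By uniform convergence on compact sets, there are $\eps_n\to0$ such that points identified in one of $T,T_n$ are $\eps_n$-close in the other. Lemma \ref{lem:delta} gives $d(T_n,T)\leq\eps_n$.

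Convergence of the $\rho_{T_n}$ implies convergence of length functions, so $\X\to\Av$ is continuous. It is proper because $\langle\varphi\rangle$ acts properly on $CV_r$, and the translates of the compact set $\{1\leq\beta\leq\lambda\}$ cover $\X$.
\end{proof}

With Lemma \ref{lem:orient}, this shows that $\X\to\Av$ is a homeomorphism when $\Lambda$ is nonorientable.

\subsection{The lattice property}

\begin{prop}\label{prop:greatest}
Let $(T_i)$ be a nonempty bounded family of tracks, let $s_i\geq0$, and put $R=\bigcap_iR(T_i,s_i)$. Then there is a greatest track $S$ with ${\sim_S}\subset R$.
\end{prop}

\begin{proof}
The set $\mathcal F$ of such tracks is closed by Lemma \ref{lem:delta}, and nonempty by Lemma \ref{lem:lower}. Its elements above a given one form a compact set. So Zorn's lemma gives a maximal element $S\in\mathcal F$.

Let $S'\in\mathcal F$. The same argument gives a maximal common lower bound $S''$ of $S$ and $S'$. Suppose $S''\neq S'$. Then $S''\to S'$ folds some turn. If $S''\to S$ also folds it, then a small fold contradicts the maximality of $S''$. Otherwise its image is an illegal turn of $S$. The relation of a small fold of that turn is generated by $\sim_S$ and by pairs in $\sim_{S'}$, so it lies in $R$. This contradicts the maximality of $S$. Hence $S'=S''\leq S$.
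\end{proof}

Taking all $s_i=0$, we see that each nonempty bounded family has a meet. Each nonempty family then has a join, namely the meet of its upper bounds. So $\Xb$ is a lattice. Taking a family with one member, we obtain a track $G_sT$ characterized by
\begin{equation}\label{eq:G}
S\leq G_sT\iff\delta(T,S)\leq s.
\end{equation}
We have $T\leq G_sT$ and $d(T,G_sT)\leq s$. By the triangle inequality, $G_s$ preserves the order.

\section{Injectivity of the axis bundle}

\subsection{Comparing two tracks}

\begin{lem}\label{lem:core}
Let $z\in T$ and $z'\in T'$ satisfy $|f_T(z)-f_{T'}(z')|>d(T,T')$. Then there are directions $D$ at $z$ and $D'$ at $z'$ such that every $a\in\mL$ has $\pi_Ta\in D$ or $\pi_{T'}a\in D'$.
\end{lem}

\begin{proof}
Take a common lower bound $S$, with fold maps $k\colon S\to T$ and $k'\colon S\to T'$. By Lemma \ref{lem:delta}, no segment between two points of $k(k'^{-1}(z'))$ contains $z$. So this set lies in one direction $D$ at $z$. Likewise $k'(k^{-1}(z))$ lies in one direction $D'$ at $z'$.

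The set $C=\{p\in S\mid k(p)\notin D,\ k'(p)\notin D'\}$ is closed. For $p\in C$ we have $k(p)\neq z$ and $k'(p)\neq z'$. Directions are open, so $C$ is also open. It misses $k^{-1}(z)$, and $S$ is connected, so $C$ is empty.
\end{proof}

\subsection{Intersections of balls}

\begin{thm}\label{thm:helly}
Let $T_1,\dots,T_n$ be tracks, and let $s_i\geq0$ satisfy $d(T_i,T_j)\leq s_i+s_j$. Then $S=\bigwedge_iG_{s_i}T_i$ satisfies $d(S,T_i)\leq s_i$ for all $i$, and $\sim_S$ equals $R=\bigcap_iR(T_i,s_i)$.
\end{thm}

\begin{proof}
The track $S$ is the greatest one with ${\sim_S}\subset R$. So $\delta(T_i,S)\leq s_i$, and we must prove that $\delta(S,T_i)\leq s_i$ and $R\subset{\sim_S}$. Both are clear if $S=T_+$. If some $s_j=0$, then $R$ equals $\sim_{T_j}$ and $S=T_j$, and again both hold. So assume that $S$ is simplicial and all $s_i>0$.

Write $\pi,f$ for the maps of $S$, and $\pi_i,f_i$ for those of $T_i$. For $v\in S$, let $K_i(v)\subset T_i$ be the convex hull of $\pi_i(\pi^{-1}(v))$. Since ${\sim_S}\subset R$,
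\begin{equation}\label{eq:K}
f_i(K_i(v))\subset B(f(v),s_i).
\end{equation}
Also, \eqref{eq:chain} shows that
\begin{equation}\label{eq:cover}
[\pi_ia,\pi_ib]\subset\bigcup_{v\in[\pi a,\pi b]}K_i(v)\qquad\text{for all }a,b\in\mL.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{Let $y\in T_+$ and $m\geq0$. Suppose the maximum of $|f(\cdot)-y|$ on $[p,q]\subset S$ exceeds $m$ and is attained at an interior point $v$. Then $v$ is a vertex, and there are an index $i$, a point $z'\in K_i(v)$, and $c^\pm\in\mL$ with $\pi c^-\in(p,v)$ and $\pi c^+\in(v,q)$, such that}
\[
z'\in[\pi_ic^-,\pi_ic^+],\qquad |f_i(z')-x(c^\pm)|>s_i,\qquad |f_i(z')-y|>s_i+m.
\]

Both directions of $[p,q]$ at $v$ map toward $y$, so they form an illegal turn and $v$ is a vertex. Take $c^\pm_\eta$ as in Construction \ref{constr:fold}. Both lie over the point $x_\eta\in[f(v),y]$ at distance $\eta$ from $f(v)$. By maximality of $S$, there are arbitrarily small $\eta>0$ with $(c^-_\eta,c^+_\eta)\notin R$. Fix one so small that $\pi c^\pm_\eta\in(p,q)$, $\eta<\min_js_j$ and $|x_\eta-y|>m$. Put $c^\pm=c^\pm_\eta$. For some $i$ there is then a point $z'\in[\pi_ic^-,\pi_ic^+]$ with $|f_i(z')-x_\eta|>s_i$.

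The leaf segments $[\pi_ic^\pm_0,\pi_ic^\pm_\eta]$ map into $B(x_\eta,s_i)$. So $z'\in[\pi_ic_0^-,\pi_ic_0^+]\subset K_i(v)$. By \eqref{eq:K}, the point $f_i(z')$ is closer to $f(v)$ than to $x_\eta$. Hence $x_\eta$ lies between $f_i(z')$ and $y$, which gives the last inequality.

\smallskip
\noindent\textbf{Step 2.} \emph{If $z\in K_j(p)\cap K_j(q)$, then $f([p,q])\subset B(f_j(z),s_j)$.}

Suppose not. Among all counterexamples $(j,z,p,q)$, choose one with the fewest vertices of $S$ in $(p,q)$. By \eqref{eq:K}, Step 1 applies with $y=f_j(z)$ and $m=s_j$. It provides $v,i,z',c^\pm$ with
\[
|f_i(z')-f_j(z)|>s_i+s_j\geq d(T_i,T_j).
\]
Take the directions $D$ at $z$ and $D'$ at $z'$ given by Lemma \ref{lem:core}. The set $D$ is convex and misses $z\in K_j(q)$. So some $a^+\in\pi^{-1}(q)$ has $\pi_ja^+\notin D$, and therefore $\pi_ia^+\in D'$. In the same way, some $a^-\in\pi^{-1}(p)$ has $\pi_ia^-\in D'$.

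Since $z'\in[\pi_ic^-,\pi_ic^+]$, one of the points $\pi_ic^\pm$ is outside $D'$. By symmetry, say it is $\pi_ic^+$. Then $z'\in[\pi_ic^+,\pi_ia^+]$. By \eqref{eq:cover}, we have $z'\in K_i(q')$ for some $q'\in[\pi c^+,q]$. Now $z'\in K_i(v)\cap K_i(q')$, while $[v,q']$ contains $\pi c^+$, whose image is outside $B(f_i(z'),s_i)$. So $(i,z',v,q')$ is a counterexample with fewer interior vertices. This is a contradiction.

\smallskip
\noindent\textbf{Step 3.} \emph{We have $\delta(S,T_j)\leq s_j$.}

If $a\sim_{T_j}b$, then Step 2 with $z=\pi_ja$ gives $Z_S(a,b)\subset B(x(a),s_j)$. Now apply Lemma \ref{lem:delta}.

\smallskip
\noindent\textbf{Step 4.} \emph{We have $R\subset{\sim_S}$.}

Suppose $(a,b)\in R$ and $\pi a\neq\pi b$. Apply Step 1 to $[\pi a,\pi b]$, with $y=x(a)$ and $m=0$. Since $|f_i(z')-y|>s_i$, the segment $[\pi_ia,\pi_ib]$ misses $z'$, so it lies in one direction $D'$ at $z'$. As before we may assume $\pi_ic^+\notin D'$. Then \eqref{eq:cover} gives $q'\in[\pi c^+,\pi b]$ with $z'\in K_i(q')$, and $(i,z',v,q')$ contradicts Step 2.
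\end{proof}

Let $E$ be a set of pairs $(a,b)$ in $\mL$ with $x(a)=x(b)$. Let $\Xb_E$ be the set of tracks $T$ with $E\subset{\sim_T}$. It contains every track above one of its elements, and $\Xb_\varnothing=\Xb$.

\begin{cor}\label{cor:injective}
Each $\Xb_E$ is a proper injective metric space.
\end{cor}

\begin{proof}
By Proposition \ref{prop:proper}, $\Xb_E$ is closed, hence proper. If the $T_i$ of Theorem \ref{thm:helly} lie in $\Xb_E$, then $E\subset R$, so $S\in\Xb_E$. This handles finite families of balls, and compactness handles the rest.
\end{proof}

\subsection{Greedy folding}

\begin{prop}\label{prop:greedy}
The maps $G_s$ are $1$-Lipschitz. They satisfy $G_sG_t=G_{s+t}$ and $\beta(G_sT)=\max\{\beta(T)-s,0\}$. For $T\in\X$ and small $s$, the track $G_sT$ is obtained by folding every gate of $T$ for length $s$.
\end{prop}

\begin{proof}
The triangle inequality gives $G_sG_tT\leq G_{s+t}T$. Conversely, take $S\in B(T,t)\cap B(G_{s+t}T,s)$. By \eqref{eq:G}, $G_{s+t}T\leq G_sS\leq G_sG_tT$. If $T'\leq G_uT$, we now get $G_sT'\leq G_uG_sT$, so $G_s$ is $1$-Lipschitz. The formula for $\beta$ follows because $\beta(U)\leq t$ if and only if $G_tU=T_+$.

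Let $T^s$ be obtained by folding every gate for a small length $s$. Then $\delta(T,T^s)\leq s$, so $T^s\leq G_sT$. All illegal turns of $T^s$ are at the far ends of the folded segments. Folding one of them would identify two points of $T$ on different edges at a vertex $v$, at distance greater than $s$ from $v$. Such a pair is not in $R(T,s)$. So $T^s\to G_sT$ folds no turn, and $T^s=G_sT$.
\end{proof}

Thus $s\mapsto G_sT$ is the greedy folding path of \cite[\S2]{BF14}, and it reaches $T_+$ at time $\beta(T)$.

\section{The aorta}\label{sec:aorta}

In this section $\Y=\Xb_E$, where $E$ is any set for which $\Y$ is unbounded. The main case is $\Y=\Xb$.

\subsection{The least greedy line}

\begin{df}
A \textbf{greedy line} in $\Y$ is a map $L\colon[0,\infty)\to\Y$ with $\beta(L(t))=t$ and $G_sL(t+s)=L(t)$ for all $s,t\geq0$.
\end{df}

Such a map is an isometric embedding with $L(0)=T_+$.

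\begin{thm}\label{thm:aorta}
Greedy lines in $\Y$ exist, and their pointwise meet $M(t)=\bigwedge_LL(t)$ is a greedy line in $\Y$.
\end{thm}

\begin{proof}
Choose $T_n\in\Y$ with $\beta(T_n)\to\infty$. The paths $t\mapsto G_{\beta(T_n)-t}T_n$ are $1$-Lipschitz and start at $T_+$. A subsequence converges, and the limit is a greedy line because $\beta$ and the $G_s$ are continuous.

The meet $M(t)$ exists by Proposition \ref{prop:greatest}. Fix $s,t\geq0$. For large $u$, consider the ball $B(M(t),s)$ together with the balls $B(L(u),u-t-s)$, for all greedy lines $L$ in $\Y$. We have
\[
d(L(u),L'(u))\leq u\leq2(u-t-s).
\]
Since $M(t)\leq G_{u-t}L(u)$, we have $\delta(L(u),M(t))\leq u-t$. Also $\delta(M(t),L(u))\leq\beta(M(t))\leq u-t$. So the balls have a common point $S\in\Xb$, by Corollary \ref{cor:injective}.

By \eqref{eq:G}, we have $M(t)\leq G_sS$, and $S\leq L(t+s)$ for every $L$. Therefore
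\[
M(t)\leq G_sS\leq G_sM(t+s)\leq\bigwedge_LG_sL(t+s)=M(t).
\]
So $G_sM(t+s)=M(t)$. Taking $t=0$ gives $\beta(M(s))\leq s$, and the reverse inequality follows from $M(s)\leq L(s)$. When $t=0$ all the centers lie in $\Y$, so we may choose $S\in\Y$. Then $S\leq M(s)$ gives $M(s)\in\Y$.
\end{proof}

We call $M$ the \textbf{aorta} of $\Y$.

\subsection{The semiflow}

For $T\in\Y$ and $s\geq0$, define
\[
h(T)=\max\{t\mid T\leq M(t)\}\in[0,\beta(T)],\qquad \Sigma_sT=G_sT\wedge M(h(T)+s).
\]
By \eqref{eq:G}, $\delta(M(u),T)=u-h(T)$ for $u\geq h(T)$. Hence
\begin{equation}\label{eq:buse}
d(M(u),T)=u-h(T)\qquad\text{for }u\geq2\beta(T).
\end{equation}
So $-h$ is the Busemann function of the aorta, and $h$ is $1$-Lipschitz.

\begin{prop}\label{prop:flow}
The maps $\Sigma_s$ form a semiflow on $\Y$ by $1$-Lipschitz maps, with $d(T,\Sigma_sT)=s$. Put $c(T)=\delta(T,M(h(T)))\leq\beta(T)$. Then $\Sigma_sT=M(h(T)+s)$ for all $s\geq c(T)$.
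\end{prop}

\begin{proof}
Put $t=h(T)+s$ and take $u$ large. By \eqref{eq:buse}, Theorem \ref{thm:helly} applies to the balls $B(T,s)$ and $B(M(u),u-t)$. The point it produces is $\Sigma_sT$. So $\Sigma_sT\in\Y$ and $d(T,\Sigma_sT)\leq s$. Since $h(\Sigma_sT)\geq t$ and $h$ is $1$-Lipschitz, we get $h(\Sigma_sT)=t$ and $d(T,\Sigma_sT)=s$.

We claim that for $U\in\Y$ and $s'\geq0$,
\begin{equation}\label{eq:three}
d(U,T)\leq s+s'\ \text{ and }\ h(U)+s'\geq t\quad\Longrightarrow\quad U\leq G_{s'}\Sigma_sT.
\end{equation}
Indeed, by \eqref{eq:buse} and Theorem \ref{thm:helly}, the two balls above and $B(U,s')$ have a common point $S$. It satisfies $S\leq\Sigma_sT$ and $U\leq G_{s'}S$.

Apply \eqref{eq:three} with $U=\Sigma_sT'$ and $s'=d(T,T')$. This gives $\delta(\Sigma_sT,\Sigma_sT')\leq d(T,T')$, so by symmetry $\Sigma_s$ is $1$-Lipschitz. Next apply \eqref{eq:three} with $U=\Sigma_{s+s'}T$. As $U\leq M(t+s')$, we get $U\leq\Sigma_{s'}\Sigma_sT$. The reverse inequality follows from $G_{s'}\Sigma_sT\leq G_{s+s'}T$. So $\Sigma$ is a semiflow.

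Finally, if $s\geq c(T)$, then $G_sT\geq M(h(T))\geq M(t)$, so $\Sigma_sT=M(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lattice property and the metric are given by Proposition \ref{prop:greatest} and Corollary \ref{cor:injective}. The polytopes are constructed in Proposition \ref{prop:poly} below.

For (i), take $\Y=\Xb$ in Theorem \ref{thm:aorta}. A symmetry $\psi$ as in \S\ref{ss:sym} permutes the greedy lines, sending $L$ to $t\mapsto L(\lambda_\psi t)\psi$. It preserves the order, so it fixes the least line. That is, $M(t)\psi=M(t/\lambda_\psi)$. Volume decreases strictly under folding, so by Lemma \ref{lem:orient} the map $t\mapsto M(t)\in CV_r$ is injective on $(0,\infty)$. Its image is $\varphi$-invariant. So this map is proper, and by north-south dynamics \cite{LL03} its ends converge to $T_\pm$.

Part (ii) is Proposition \ref{prop:flow}. The semiflow preserves $\X$ because $\beta(\Sigma_sT)\geq h(\Sigma_sT)\geq s$. For (iii), use $(T,\tau)\mapsto\Sigma_{\tau c(T)}T$ with $\tau\in[0,1]$. The function $c$ is continuous and vanishes on the aorta. Equivariance follows from $c(T\psi)=c(T)/\lambda_\psi$ and $(\Sigma_sT)\psi=\Sigma_{s/\lambda_\psi}(T\psi)$.
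\end{proof}

\subsection{Cut decompositions}\label{ss:cut}

Let $\varphi$ be nongeometric. The edges of the lifted \textbf{ideal Whitehead graph} of \cite{HM11} are the singular leaves of $\Lambda$, and the quotient by $F_r$ is finite. Each component corresponds to a branch point $b\in T_+$ that lies on all of its leaves. The \textbf{local decomposition} of a track $T$ groups these leaves according to the point $\pi_T(\ell,b)$ \cite[Lemma 5.2]{HM11}. A \textbf{cut decomposition} $\mG$ divides the ideal Whitehead graph into pieces along cut vertices \cite{PT25}. We let $\mG\X_\varphi$ be the set of $T\in\X$ for which each lifted piece of $\mG$ lies in a single piece of the local decomposition.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
We have $\mG\X_\varphi\cup\{T_+\}=\Xb_E$, where $E$ consists of the pairs $((\ell,b),(\ell',b))$ with $\ell,\ell'$ in one lifted piece of $\mG$. So Corollary \ref{cor:injective} applies. Some positive power of $\varphi$ preserves $\mG$, so $\mG\X_\varphi$ is unbounded if it is nonempty. The preceding proof then applies with $\Y=\Xb_E$.
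\end{proof}

\section{Polytopes in the axis bundle}

A simplicial track is \textbf{fully preprincipal}, or a \textbf{node}, if every vertex has at least three gates.

Let $\sigma$ be the simplicial $F_r$-tree, without its metric, underlying some $T\in\X$. For a vertex or edge $c$ of $\sigma$, let $J_c$ be the intersection of the lines $\ell_+$ over all leaves $\ell$ containing $c$. This is a closed interval that contains $f_T(c)$ and depends only on $\sigma$.

\begin{lem}
For each vertex $v$, the interval $J_v$ is compact.
\end{lem}

\begin{proof}
Suppose $J_v$ contains a ray, with end $\xi$. Since arc stabilizers are trivial, the stabilizer of $\xi$ embeds in $\RR$, so it is cyclic or trivial. Fix a leaf $\ell$. It contains $gv$ for infinitely many $g$, and for each of these $g\xi$ is an end of $\ell_+$. So these $g$ lie in at most two cosets of the stabilizer. Then $\ell$ has a periodic ray, contradicting \ref{F:lam}.
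\end{proof}

The equivariant choices $\mathbf x=(x_v)$ of points $x_v\in J_v$ thus form a compact box, with one factor for each orbit of vertices. Let $e=[v,w]$ be an oriented edge, so that $J_v,J_w\subset J_e$. All leaves through $e$ induce the same orientation on $J_e$, because they do so on $f_T(e)$. Let $\mathrm{len}_e(\mathbf x)$ be the signed distance from $x_v$ to $x_w$ in $J_e$. This is an affine function of $\mathbf x$. Define the convex polytope
\[
P_\sigma=\{\mathbf x\mid \mathrm{len}_e(\mathbf x)\geq0\text{ for all edges }e\}.
\]

\begin{prop}\label{prop:poly}
Each $P_\sigma$ embeds in $\X$. The faces of these polytopes are the cells of a locally finite decomposition of $\X$, finite modulo $\varphi$. The dimension of the open cell containing $T$ is the number of orbits of vertices of $T$ with two gates. In particular, the $0$-cells are the nodes.
\end{prop}

\begin{proof}
Given $\mathbf x\in P_\sigma$, give each edge $e=[v,w]$ the length $\mathrm{len}_e(\mathbf x)$ and map it onto $[x_v,x_w]$. Each leaf then runs monotonically along all of $\ell_+$, so some length is positive. A loop of length zero in $\sigma/F_r$ would therefore lie in a proper free factor. It would also fix a point of $T_+$, which \ref{F:tree} forbids. So we obtain a simplicial track. It determines $\mathbf x$, and it depends continuously on $\mathbf x$ by Proposition \ref{prop:proper}.

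The tracks with underlying tree $\sigma$ are exactly the points where all $\mathrm{len}_e$ are positive. They form a union of open faces of $P_\sigma$. Taken over all $\sigma$, these open faces partition $\X$. Suppose that a point of $P_\sigma$ has underlying tree $\sigma'$, a collapse of $\sigma$. For a vertex $v'$ of $\sigma'$, the interval $J_{v'}$ is the intersection of the $J_v$ over the vertices $v$ that collapse to $v'$. So $P_{\sigma'}$ is affinely identified with the face of $P_\sigma$ where the collapsed edges have length zero. Hence faces of cells are cells.

A compact subset of $CV_r$ meets only finitely many open simplices, which gives the finiteness claims. Finally, $x_v$ is interior to $J_v$ if and only if all leaves through $v$ use the same two directions at $x_v$. This says exactly that $v$ has two gates.
\end{proof}

\section{Arteries of random outer automorphisms}\label{sec:random}

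\subsection{Branched cubes and arteries}

Let $N$ be a node. For an illegal turn $\tau$, let $m(\tau)$ be the length of the longest initial segments of its two edges that have the same image in $T_+$. The \textbf{branched cube} $B_N$ of \cite[\S3.1]{PT25} consists of the tracks obtained by equivariantly folding each $\tau$ for some length $t_\tau\in[0,m(\tau)]$.

The successor map $\mathsf S$ of \cite{PT25} sends a node $N$ to a different node with $N\in B_{\mathsf S(N)}$. This is the only property we use. So fix any map $\mathsf S$ with this property, defined on any set of nodes. An \textbf{artery} is a bi-infinite orbit of $\mathsf S$.

\begin{lem}\label{lem:cube}
Let $S\in B_N$ be a simplicial track.
\begin{enumerate}[label=(\alph*)]
\item Suppose $t_\tau>0$ for only one orbit of turns $\tau$. Then $N\to S$ folds no other turn. If also $t_\tau<m(\tau)$, then $S$ is not a node.
\item Suppose a vertex $v$ of $S$ has two gates, each with two directions. Then leaves take at most three turns at $v$.
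\end{enumerate}
\end{lem}

\begin{proof}
If some of the folded turns at a vertex form a cycle, then one with the least $t_\tau$ is redundant. Discard redundant turns, equivariantly, until no such cycle remains. Let $\Theta$ be the graph whose vertices are the edges of $N$, and whose edges are the remaining turns with $t_\tau>0$. An embedded cycle in the line graph of a tree consists of turns at a single vertex. So $\Theta$ is a forest. Interior points of two edges of $N$ are identified in $S$ exactly when the successive folds along the $\Theta$-path between these edges carry one point to the other.

In case (a), two edges at a common vertex are joined in $\Theta$ only if they form a translate of $\tau$. This proves the first claim. If $t_\tau<m(\tau)$, then the far end of the folded segment is a vertex of $S$. Its preimages are interior points of edges, and all of them have the same two image directions in $T_+$. So this vertex has two gates.

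In case (b), no preimage of $v$ is a vertex of $N$, since vertices of $N$ have at least three gates. The edges containing these finitely many preimages, together with the turns whose folds identify them, form a subtree $\Theta_v\subset\Theta$. Fix a gate at $v$. Its directions correspond to the components left after deleting from $\Theta_v$ the turns whose folded segments do not continue into this gate. There are two directions, so exactly one edge is deleted. The edges deleted for the two gates cut $\Theta_v$ into at most three pieces. A leaf through $v$ lifts to $N$, where it runs along an edge that is a vertex of $\Theta_v$. The piece containing this vertex determines the turn taken at $v$.
\end{proof}

\subsection{Necks}

\begin{df}
A \textbf{neck} is a trivalent simplicial track in which leaves take all three turns at every vertex outside one orbit.
\end{df}

A neck $T$ has exactly one orbit of illegal turns, at the exceptional vertices, and it is fully split. By Proposition \ref{prop:poly}, it lies in an open $1$-cell $I$. This cell is open in $\X$, because trivalent simplices are open in $CV_r$. Moving along $I$ folds or unfolds the illegal turn, so $I$ is totally ordered.

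\begin{prop}\label{prop:neck}
Suppose $\X$ contains a neck $T$. Then every track is comparable with $T$, the map $\X\to\Av$ is a homeomorphism, and $T$ separates the two ends. There is exactly one greedy line and at most one artery.
\end{prop}

\begin{proof}
If $U>T$, then $T\to U$ folds the illegal turn. By Lemma \ref{lem:open}, the set $\{U>T\}$ is open. Now let $U<T$. Factor $U\to T$ into finitely many Stallings folds \cite{Sta83}, and stop just before the end. This gives $T'\in I$ with $U\leq T'<T$. For small $\eps$ we have $G_\eps T'<T$. Each $U'\in B(U,\eps)$ then satisfies $U'\leq G_\eps U<T$. So $\{U<T\}$ is open too. The set of tracks comparable with $T$ is closed, and it is the union of these two sets and $I$. Since $\Xb$ is connected, it is all of $\Xb$.

Thus $T$ separates $\{\beta>\beta(T)\}$ from $\{\beta<\beta(T)\}$. Every greedy line passes through all the necks $T\varphi^{-n}$, so all greedy lines coincide. Also, every track lies above some $T\varphi^{-n}$. An orientation as in Lemma \ref{lem:orient} would pull back to this neck, which has a triangle among its Whitehead graphs. So $\X\to\Av$ is injective.

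Along an artery the nodes strictly decrease. By local finiteness, $\beta$ tends to $0$ at one end and to $\infty$ at the other. So the artery contains nodes $N$ and $N'=\mathsf S(N)$ with $N'<T<N$. For each orbit of illegal turns $\tau$ of $N'$, let $N'_\tau$ be obtained by folding only $\tau$, for the length $t_\tau$ used to obtain $N$. Then $N$ is the join of the $N'_\tau$, so some $N'_\tau>T$. A small fold of another illegal turn of $N'$ would lie below $T$, hence below $N'_\tau$, contradicting Lemma \ref{lem:cube}(a). So $N'$ has just one orbit of illegal turns.

The fold path from $N'$ to $N$ passes through $T$, so it contains the lower endpoint $N^-$ of $I$, which is a node. By Lemma \ref{lem:cube}(a), the path has no node in its interior. Hence $N'=N^-$. The same holds for each translate of $T$, so every artery contains $N^-\varphi^n$ for all $n\in\ZZ$. Two orbits of $\mathsf S$ that share nodes arbitrarily far back are equal.
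\end{proof}

\subsection{Necks are generic}

An ageometric fully irreducible $\theta$ is \textbf{principal} if its ideal Whitehead graph is a disjoint union of $2r-3$ triangles. Such elements exist for each $r\geq3$ \cite{AKP19}, and the axis bundle of each is a single fold line \cite{MP16}. We parametrize fold lines by Lipschitz arc length, and scale them to have volume $e^{-t}$ at time $t$. Write $d_{\mathrm{sym}}$ for the symmetrized Lipschitz metric on $CV_r$.

Our probabilistic input is the fellow traveling statement that Kapovich, Maher, Pfaff and Taylor establish in proving \cite[Theorem A]{KMPT22}. It comes from their results on oriented matches, on bounded geodesic images, and on lone axes.

\begin{thm}[\cite{KMPT22}]\label{thm:kmpt}
Let $\mu$ be as in Theorem \ref{thm:random}, and let $A$ be the axis of the principal element $\theta$ in its hypothesis. Fix $\eps,K>0$. With probability tending to $1$, the element $w_n$ is fully irreducible, and some conjugate of it has a periodic fold line $\gamma$ with $d_{\mathrm{sym}}(\gamma(t),A(t))\leq\eps$ for all $|t|\leq K$.
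\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We first find a neck on $A$. In any simplicial track for $\theta$, each triangle of the ideal Whitehead graph gives an orbit of ideal triangles of leaves. Their centers form $2r-3$ distinct orbits of vertices, since they map to distinct orbits of branch points of the attracting tree. After a small fold there is a further orbit of vertices, with two gates. A graph of rank $r$ with $2r-2$ vertices is trivalent, so the result is a neck. We may assume that it is $A(0)$.

Suppose that fully irreducible elements $\psi_n$ have periodic fold lines $\gamma_n$ converging to $A$, uniformly on compact sets. By Theorem \ref{thm:kmpt} and Proposition \ref{prop:neck}, it suffices to show that $\gamma_n(0)$ is a neck for $\psi_n$ when $n$ is large.

By \ref{F:lam}, there is a length $l$ such that each leaf segment of length at least $l$ in $A(0)$ takes a translate of every taken turn. By periodicity, we can choose $t<0$ so that $A(t)$ is trivalent and has an edge $e$ longer than $l$. For large $n$, the trees $\gamma_n(t)$ and $\gamma_n(0)$ have the same simplicial types as $A(t)$ and $A(0)$. The fold maps $k_n\colon\gamma_n(t)\to\gamma_n(0)$ are equivariant and $1$-Lipschitz. So any subsequence of them subconverges to an equivariant $1$-Lipschitz map $k\colon A(t)\to A(0)$.

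The map $k$ is at bounded distance from the fold map $A(t)\to A(0)$. Hence it shortens the leaf segments of $\theta$ by a uniformly bounded amount. Each leaf segment recurs infinitely often, so $k$ shortens none of them. Thus $k(e)$ is a leaf segment longer than $l$. For large $n$ in the subsequence, the segment $k_n(e)$ takes all the turns that $k(e)$ takes. Since $e$ lies on a leaf for $\psi_n$, so does $k_n(e)$. Therefore $\gamma_n(0)$ is a neck.
\end{proof}

\section{An example}

\begin{ex}[A train track outside all branched cubes]\label{ex:main}
Let $\Gamma$ be the rank $3$ graph with vertices $u,v$, edges $a,b$ from $u$ to $v$, and edges $c,e$ from $v$ to $u$. Apply, in this order, the four homotopy equivalences
\[
c\mapsto ebc,\qquad e\mapsto cbe,\qquad b\mapsto bea,\qquad a\mapsto\bar c\,\bar b\,a,
\]
each of which fixes the other three edges. With $\alpha=\bar c\,\bar b\,a$, the composition is
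\[
g(a)=\alpha,\qquad g(b)=be\alpha,\qquad g(c)=cbe\alpha\,e\,be\alpha\,c,\qquad g(e)=cbe\alpha\,e.
\]
On directions, $g$ acts by $a\mapsto\bar c$, $\bar b\mapsto\bar a$ and $e\mapsto c$, and it fixes the other five. So the illegal turns are $\{a,\bar c\}$ at $u$, and $\{\bar a,\bar b\}$ and $\{c,e\}$ at $v$. Each edge image is a subpath of $g(c)$, which takes exactly the turns
\[
\{b,\bar c\},\ \{\bar c,\bar e\},\ \{\bar e,b\},\ \{a,b\}\ \text{ at }u,\qquad
\{\bar a,c\},\ \{\bar a,e\},\ \{\bar b,c\},\ \{\bar b,e\}\ \text{ at }v.
\]
These are all legal, so $g$ is a train track map. Under $g^2$, each edge crosses every edge.

On $H_1(\Gamma;\ZZ/2)$, the map $g$ acts by
\[
c+e\ \mapsto\ a+e\ \mapsto\ b+c\ \mapsto\ a+c=(a+e)+(c+e).
\]
Its characteristic polynomial mod $2$ is therefore $t^3+t+1$. So its characteristic polynomial on $H_1(\Gamma;\ZZ)$ is an irreducible cubic. A periodic free factor of rank $1$ or $2$ would give an eigenvalue that is a root of unity, and no root of unity has degree $3$. So the outer automorphism $\varphi$ represented by $g$ is fully irreducible. If $\varphi$ were geometric, it would come from a surface with one boundary component \cite{BH92}. This surface would be nonorientable, since the rank is odd. Its orientation character would give an eigenvalue $1$ mod $2$. So $\varphi$ is nongeometric.

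The Whitehead graph at $u$ contains a triangle, so $\widetilde\Gamma\in\Av$ has a unique $\Lambda$-isometry, by Lemma \ref{lem:orient}. The vertex $v$ has two gates with two directions each, and leaves take all four legal turns there. By Lemma \ref{lem:cube}(b), $\widetilde\Gamma$ lies in no branched cube.

In the decomposition of Proposition \ref{prop:poly}, the point $\widetilde\Gamma$ lies in an open $1$-cell. Moving along this cell slides $v$, lengthening $a,b$ and shortening $c,e$ by equal amounts. The volume is constant along it, so this cell is not a fold path.
\end{ex}

\end{document}
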